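# The diagonal dimension of UCT Kirchberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruiz, Sims and Sørensen proved that every UCT Kirchberg algebra $A$ has nuclear dimension one. We determine exactly when the approximations can be made compatible with a C\*-diagonal. The least diagonal dimension of a diagonal in $A$ is $1$ if $K_1(A)$ is torsion-free, and $2$ otherwise. This value, and every larger one, is attained by a principal groupoid with totally disconnected unit space. For every $A$ we also obtain two-coloured approximations that satisfy all the axioms of diagonal dimension, except the normaliser condition on one colour.

## 1. Introduction

A *pair* $D\subset A$ consists of a separable C\*-algebra $A$ and an abelian C\*-subalgebra $D$ containing an approximate unit for $A$. An element $a\in A$ is a *normaliser* if $aDa^*+a^*Da\subset D$.

Following Li, Liao and Winter [LLW, Definition 2.1], we write $\dim_{\rm diag}(D\subset A)\le d$ if the following holds. For every finite $\mathcal F\subset A$ and $\varepsilon>0$ there are a finite-dimensional algebra $F=F^{(0)}\oplus\dots\oplus F^{(d)}$, a masa $D_F\subset F$, and completely positive maps $\psi:A\to F$ and $\varphi:F\to A$ such that:

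1. $\psi$ is contractive;
2. $\|\varphi\psi(a)-a\|<\varepsilon$ for $a\in\mathcal F$;
3. each $\varphi^{(c)}=\varphi|_{F^{(c)}}$ is contractive and of order zero;
4. $\psi(D)\subset D_F$;
5. $\varphi$ maps matrix units for $D_F$ to normalisers of $D$.

The indices $c$ are called colours. Conditions (1)–(3) define nuclear dimension, so $\dim_{\rm nuc}A\le\dim_{\rm diag}(D\subset A)$.

### Previous results

Winter and Zacharias asked whether the nuclear dimension of a UCT Kirchberg algebra is governed by properties of its $K$-groups, such as torsion [WZ, Problem 9.2]. Enders [En] showed that it is one when $K_1$ is torsion-free. Ruiz, Sims and Sørensen [RSS] showed that it is always one.

This value is optimal, and later work weakened the hypotheses. The upper bound one is known for:

- all Kirchberg algebras [BBSTWW];
- separable nuclear $\mathcal O_\infty$-stable algebras [BGSW];
- simple separable unital nuclear $\mathcal Z$-stable algebras [CETWW];
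- all separable nuclear $\mathcal Z$-stable algebras, by the recent preprint [OAI].

See [EFS] for extensions. These results do not provide approximations compatible with a diagonal.

Even the existence of diagonals in all UCT Kirchberg algebras is very recent. It is due to Evington and Sibbel [ES3, ES4]; see also [DPS, PGM]. The diagonals of [ES4] have finite-dimensional spectrum and are built from a minimal system on a connected space. Diagonals with Cantor spectrum were constructed in $\mathcal O_k$, $2\le k<\infty$, in [SW, ES1]. Their groupoids have dynamic asymptotic dimension one, and $\mathcal O_2$ has infinitely many non-conjugate Cantor diagonals [ES2].

Finally, Jaime and Willett [JW] computed the *complexity rank* of unital UCT Kirchberg algebras, an invariant that involves no diagonal. It is one if $K_1$ is torsion-free and two otherwise.

### New results

**Theorem A.** *Let $A$ be a UCT Kirchberg algebra, unital or not. Put $d(A)=1$ if $K_1(A)$ is torsion-free, and $d(A)=2$ otherwise.*

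*(i) For every $d\in\{d(A),d(A)+1,\dots,\infty\}$ there is a second countable, locally compact Hausdorff, principal étale groupoid $G$, with totally disconnected unit space $X$, such that*
$$A\cong C_r^*(G)\qquad\text{and}\qquad \dim_{\rm diag}\big(C_0(X)\subset C^*_r(G)\big)=d .$$
*If $A$ is unital, $X$ is the Cantor set.*

*(ii) Every pair $D\subset A$, whatever its spectrum, has $\dim_{\rm diag}(D\subset A)\ge d(A)$.*

*(iii) For finite $d$, the diagonal constructed in (i) admits approximations with two colours that satisfy (1)–(4), in which $\varphi^{(0)}$ and $\varphi^{(1)}$ are \*-homomorphisms and $\varphi^{(0)}$ satisfies (5).*

Part (iii) strengthens the theorem of [RSS] for every UCT Kirchberg algebra, and its proof does not use that theorem. By (i) and (ii), the one remaining condition, (5) for the second colour, can be achieved for some diagonal exactly when $K_1(A)$ is torsion-free. Thus the dependence on torsion that Winter and Zacharias asked about does occur for diagonal dimension.

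It follows that every unital UCT Kirchberg algebra, including $\mathcal O_\infty$, has infinitely many non-conjugate diagonals with Cantor spectrum. Moreover, separable nuclear algebras with a Cartan subalgebra satisfy the UCT [BL]. So a Kirchberg algebra satisfies the UCT if and only if it has a diagonal of diagonal dimension at most two, and "two" cannot be lowered.

Part (ii) comes from a general obstruction.

**Theorem B.** *Let $D\subset A$ be a pair with $\dim_{\rm diag}(D\subset A)\le1$, and let $X$ be the spectrum of $D$.*

*(i) If $X$ is not totally disconnected, there is a nonzero \*-homomorphism from $A$ to some $\prod_n M_{k_n}/\bigoplus_n M_{k_n}$.*

*(ii) If $X$ is totally disconnected, then $K_1(A)$ is torsion-free.*

**Sources of ideas.** Unrolling a graph modulo $N$ comes from Kribs and Solel, as used in [WZ, RSS]. Combining the lengths $N$ and $N+1$ is Enders' trick [En]. Limits of direct sums of tensor products of graph algebras appear in [RSS]. Those papers obtain their maps from classification, which loses the diagonal. We construct the maps by hand so that they preserve normalisers, in the spirit of [BL].

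Extracting towers from approximations follows [LLW]. Theorem B(ii) combines this with the groupoid decompositions of [WY] and a theorem of [JW]. Tensor powers were used to raise dimension in [KW, ES2]. Section 6 uses the unitary equivalence of $h$ and $1-h$, as in [BEMSW, BBSTWW].

## 2. Results used

**(F1) Diagonals** ([LLW, Proposition D], [Re]). A pair of finite diagonal dimension is a C\*-diagonal. In particular $D$ is a masa and its pure states extend uniquely. The pair has the form $C_0(X)\subset C_r^*(G,\Sigma)$, where $\Sigma$ is a twist over a second countable, locally compact Hausdorff, principal étale groupoid $G$.

We write $(y,x)$ for the arrow from $x$ to $y$. Elements of $A$ are continuous sections of a line bundle over $G$, multiplied by convolution, and $|a(y,x)|\le\|a\|$. Compactly supported sections are dense. For sections supported in a bisection, the C\*-norm is the supremum norm. The open support of a normaliser is a bisection.

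**(F2) Complexity rank** [JW, Definition 1.1 and Theorem 1.5]. Let $A$ be unital. Suppose that for every finite $\mathcal F\subset A$ and $\eta>0$ there are unital AF subalgebras $A_0,A_1$ and $A_{01}\subset A_0\cap A_1$, and a positive contraction $h\in A_{01}$, with the following property. For each $a\in\mathcal F$ we have $\|[h,a]\|<\eta$, and $ha$, $(1-h)a$, $h(1-h)a$ are within $\eta$ of $A_0$, $A_1$, $A_{01}$ respectively. Then $K_1(A)$ is torsion-free.

**(F3) The Hex theorem** [Ga]. If $\{0,\dots,n\}^d$ is coloured with $d$ colours, some monochromatic path with steps of $\ell^\infty$-length one joins two opposite faces.

**(F4) Kirchberg algebras** (see [Rø]). Purely infinite simple algebras have real rank zero (Zhang). In such an algebra, nonzero projections with the same $K_0$-class are equivalent, and each nonzero projection has nonzero proper subprojections of every class (Cuntz).

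Nonunital UCT Kirchberg algebras are stable and are classified by $K_*$. Unital ones are classified by $K_*$ and the class of the unit (Kirchberg–Phillips). If $A$ is a unital Kirchberg algebra, then $A_\omega\cap A'$ is simple and purely infinite [KP, Proposition 3.4].

**(F5) Graph algebras.** Our convention is $s_e^*s_e=p_{s(e)}$ and $p_v=\sum_{r(e)=v}s_es_e^*$. Call a countable graph *good* if it is row-finite, strongly connected, and has infinitely many vertices.

If $E$ is good, $C^*(E)$ is a nonunital UCT Kirchberg algebra. Its $K_0$ and $K_1$ are the cokernel and kernel of
$$\partial:\mathbb ZE^0\to\mathbb ZE^0,\qquad \partial v=\sum_{r(e)=v}s(e)-v,$$
naturally for graph automorphisms [Ra]. Its Murray–von Neumann monoid $V(C^*(E))$ is presented by the generators $[p_v]$ and the relations $[p_v]=\sum_{r(e)=v}[p_{s(e)}]$ [AMP].

For every countable abelian group $\Gamma$, some good graph has an algebra $Q_\Gamma$ with $K_*(Q_\Gamma)=(\Gamma,0)$ [Sz, Theorem 1.2].

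## 3. Lower bounds

**Lemma 3.1.** *Suppose $\dim_{\rm diag}(D\subset A)\le d<\infty$, with $G$ and $X$ as in (F1). Let $K\subset G$ and $Y\subset X$ be compact, with $r(K)\cup s(K)\subset Y$. Let $g:X\to[0,1]$ be continuous and supported in $Y$, and let $0<\varepsilon<1$.*

*Then there are continuous functions $0\le g_c\le f_c$ on $X$ and subgroupoids $R_c\subset G$, for $0\le c\le d$, as follows. The orbits of $R_c$ have bounded finite size, the unit space of $R_c$ contains $\{f_c>0\}$, and:*

*(a) $\sum_cf_c\le1+\varepsilon$ on $X$, and $\sum_c f_c\ge1-\varepsilon$ on $Y$.*

*(b) If $(y,x)\in K$, then $|f_c(x)-f_c(y)|\le6\sqrt\varepsilon$. If also $f_c(x)>4\varepsilon$, then $(y,x)\in R_c$.*

*(c) Let $C\subset\{f_c>0\}$ be connected, $x\in C$, and $(y,x)\in R_c$. There is a continuous map $C\to G$, $z\mapsto(\alpha(z),z)$, with $\alpha(x)=y$, such that $f_c\circ\alpha$ is a constant multiple of $f_c$ on $C$.*

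*(d) $\|g-\sum_cg_c\|\le\varepsilon$, and $g_c/f_c$ is locally constant on $\{f_c>0\}$.*

*Proof.* Choose $b\in C_c(X)$ with $0\le b\le1$ and $b=1$ near $Y$. By compactness, there are finitely many contractions $a_l$, supported in bisections, with $ba_l=a_l=a_lb$, such that at each point of $K$ some $|a_l|$ equals $1$.

Take an approximation $(F,\psi',\varphi)$ for $b$, $g$ and the $a_l$, within $\varepsilon$. Define $\psi=\psi'(b^{1/2}\cdot b^{1/2})$ on the unitisation of $A$. Then $\psi(1)=\psi'(b)\in D_F$, and $\psi$ agrees with $\psi'$ on $g$ and the $a_l$.

Let $e_{ij}$ be matrix units for $D_F\subset F$, and let $I_c$ be the set of indices belonging to $F^{(c)}$. Put $n_{ij}=\varphi(e_{ij})$ and $h_i=n_{ii}$. Each $h_i$ is a positive normaliser, so it lies in $D$. Within one colour, the structure theorem for order zero maps gives
$$n_{ij}n_{kl}=\delta_{jk}h_in_{il}.$$

Hence the sets $U_i=\{h_i>0\}$, $i\in I_c$, are disjoint. The open support of $n_{ij}$ is a bisection implementing a homeomorphism $\alpha_{ij}:U_j\to U_i$, and
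$$|n_{ij}(\alpha_{ij}x,x)|=h_j(x)=h_i(\alpha_{ij}x),\qquad\alpha_{ij}\alpha_{jl}=\alpha_{il}.$$
The bisections of colour $c$ are disjoint. Their union $R_c$ is a subgroupoid whose orbits have at most $|I_c|$ points.

Write $\psi(1)=\sum w_ie_{ii}$ and $\psi(g)=\sum w_i'e_{ii}$, so that $0\le w_i'\le w_i$. Put
$$f_c=\sum_{i\in I_c}w_ih_i,\qquad g_c=\sum_{i\in I_c}w_i'h_i .$$
Then (a) and (d) hold. In (c), $C$ lies in a single $U_j$ with $w_j>0$, and $y=\alpha_{ij}x$ for some $i$. Take $\alpha=\alpha_{ij}$; the constant is $w_i/w_j$.

For (b), choose $a=a_l$ with $|a(y,x)|=1$. Complete positivity gives $|\psi(a)_{ij}|^2\le w_iw_j$. With $J=\{c:(y,x)\in R_c\}$, it follows that
$$1-\varepsilon\le|\varphi\psi(a)(y,x)|\le\sum_{c\in J}\sqrt{f_c(x)f_c(y)} .$$
Together with (a), this gives
$$\sum_{c\in J}\Big(\sqrt{f_c(x)}-\sqrt{f_c(y)}\Big)^2+\sum_{c\notin J}\big(f_c(x)+f_c(y)\big)\le4\varepsilon .$$
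Both assertions of (b) follow, since $f_c\le2$. ∎

### Proof of Theorem B(i)

If every compact subset of $X$ were totally disconnected, $X$ would have a base of compact open sets. So $X$ contains a compact connected set $Z$ with more than one point. Fix $g\in C_c(X)$, with $0\le g\le1$, that takes both values $0$ and $1$ on $Z$.

**Claim.** *For every compact $K\subset G$ there are $x\in Z$ and a finite subset $O\ni x$ of the orbit of $x$ such that $y\in O$ and $(y',y)\in K$ imply $y'\in O$.*

The idea is to find a continuum on which $f_0$ and $f_1$ are far from proportional. Moving it through the towers rescales each function by a constant. The relation $f_0+f_1\approx1$ then forces both constants to stay near $1$, so $K$ can never lead out of either tower.

Apply Lemma 3.1 with $d=1$, $\varepsilon=10^{-3}$, and $Y\supset Z\cup\operatorname{supp}g\cup r(K)\cup s(K)$. Write $\operatorname{osc}$ for oscillation on $Z$.

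We have $\operatorname{osc}g_c\le\operatorname{osc}f_c$. Indeed, if $f_c>0$ on $Z$, then $g_c/f_c$ is a constant in $[0,1]$ there. Otherwise $0\le g_c\le\max_Zf_c=\operatorname{osc}f_c$ on $Z$. By (a) and (d),
$$1=\operatorname{osc}g\le2\varepsilon+\operatorname{osc}f_0+\operatorname{osc}f_1\le4\varepsilon+2\operatorname{osc}f_0 .$$
So $f_0(Z)\subset[0,1.001]$ is an interval of length at least $0.498$. Its midpoint $t$ lies in $[0.249,\,0.752]$.

Some component $C$ of the compact set $Z\cap\{|f_0-t|\le0.1\}$ meets both levels $f_0=t\pm0.1$. Otherwise this compact set would split into two disjoint closed sets separating the two levels. Adjoining $Z\cap\{f_0\le t-0.1\}$ and $Z\cap\{f_0\ge t+0.1\}$ to them would disconnect $Z$.

Choose $x,z_\pm\in C$ with $f_0(x)=t$ and $f_0(z_\pm)=t\pm0.1$. By (a), both $f_0$ and $f_1$ are positive on $C$ and are at least $0.24$ at $x$. Put
$$O=\{y:(y,x)\in R_0\cap R_1\}.$$
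This is a finite set containing $x$.

Let $y\in O$ and $(y',y)\in K$, so that $y\in Y$. Applying (c) to each colour gives two continuous sections $C\to G$ of the source map, which agree at $x$. The set where they agree is open because $G$ is étale, and closed because $G$ is Hausdorff. So they coincide.

Thus there are a single map $\alpha:C\to X$ with $\alpha(x)=y$, and constants $\lambda,\mu\ge0$, such that $f_0\circ\alpha=\lambda f_0$ and $f_1\circ\alpha=\mu f_1$ on $C$. Applying (a) at $y$ and at $\alpha(z_\pm)$ gives
$$|\lambda f_0(x)+\mu f_1(x)-1|\le\varepsilon,\qquad\lambda f_0(z_\pm)+\mu f_1(z_\pm)\le1+\varepsilon .$$
The first inequality implies $\mu\le5$ and $\max(\lambda,\mu)\ge\frac{1-\varepsilon}{1+\varepsilon}>0.99$. Also $f_1(z_\pm)-f_1(x)\ge\mp0.1-2\varepsilon$, by (a). Subtracting, we get
$$\pm0.1(\lambda-\mu)\le2\varepsilon+2\mu\varepsilon\le12\varepsilon .$$
Hence $|\lambda-\mu|\le0.12$, so $\lambda,\mu\ge0.87$ and $f_0(y),f_1(y)>0.2>4\varepsilon$. By (b), $(y',y)\in R_0\cap R_1$, and so $y'\in O$. This proves the claim.

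Now take increasing compact sets $K_n$ whose interiors cover $G$, with corresponding $x_n$ and $O_n$. The regular representation $\pi_n$ at $x_n$ acts on $\ell^2$ of the orbit of $x_n$. Let $\rho_n$ be its compression to $\ell^2(O_n)$.

If $a$ is supported in $K_n$, then $\pi_n(a)$ leaves $\ell^2(O_n)$ invariant. So the completely positive contractions $\rho_n$ are asymptotically multiplicative, and define a \*-homomorphism into $\prod M_{|O_n|}/\bigoplus M_{|O_n|}$. It is nonzero on any element of $D$ that equals $1$ on $Z$. ∎

### Proof of Theorem B(ii)

The algebra $A$ is the inductive limit of the corners $A_Y=1_YA1_Y$, with $Y\subset X$ compact and open. So it suffices to verify (F2) for $A_Y$.

By linearity and density, we may assume that $\mathcal F$ consists of contractions supported in compact open bisections of $G|_Y$. Let $K\subset G|_Y$ be a symmetric compact open set containing their supports. Apply Lemma 3.1 with $g=0$, $\varepsilon\le10^{-4}$ and $18\sqrt\varepsilon<\eta$.

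Choose compact open sets $V_c$ with
$$Y\cap\{f_c\ge\tfrac14\}\subset V_c\subset Y\cap\{f_c>\tfrac15\}.$$
Let $H_c$ be the subgroupoid generated by the compact open set $L_c=Y\cup\{(y,x)\in K:x,y\in V_c\}$. By (b), $H_c\subset Y\cup R_c$, so its orbits have at most $N$ points for some $N$. Since $G$ is principal, $H_c=L_c^N$. Thus $H_0$, $H_1$ and $H_0\cap H_1$ are compact open subgroupoids with unit space $Y$.

Let $A_0,A_1,A_{01}$ be the algebras of sections supported in these three subgroupoids. Each subgroupoid is a finite disjoint union of groupoids $T\times\{1,\dots,n\}^2$, with $T$ compact and totally disconnected [GPS, Lemma 3.4]. Line bundles over $T$ are trivial, so there are sections $v_i$ of modulus one on $T\times\{(i,1)\}$. The matrix units $v_iv_j^*$ identify the corresponding summand with $M_n(C(T))$. So the three algebras are AF.

Let $h=\chi\circ f_0|_Y\in C(Y)\subset A_{01}$, where $\chi$ is $0$ on $[0,\frac13]$, is $1$ on $[\frac23,\infty)$, and is linear in between. By (b), $\|[h,a]\|\le18\sqrt\varepsilon<\eta$ for $a\in\mathcal F$.

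Let $(y,x)\in K$. If $h(y)\ne0$, then $f_0(y)>\frac13$, so $x,y\in V_0$ by (b). If $h(y)\ne1$, then $f_1(y)>\frac13-\varepsilon$, so $x,y\in V_1$. Therefore $ha\in A_0$, $(1-h)a\in A_1$ and $h(1-h)a\in A_{01}$. ∎

### Proof of Theorem A(ii)

A Kirchberg algebra is not AF, so its nuclear dimension is at least one [WZ]. It is simple and contains an infinite projection, so it has no nonzero homomorphism to $\prod M_{k_n}/\bigoplus M_{k_n}$. By Theorem B, diagonal dimension one therefore forces $K_1(A)$ to be torsion-free. ∎

The next lemma will give the exact values in Theorem A(i).

**Lemma 3.2.** *Let $D\subset A$ be a pair, let $0\ne z\le p$ be projections in $D$, and let $v_1,\dots,v_d\in pAp$ be commuting normalisers with $v_i^*v_i=p$. For $m\in\mathbb N^d$ write $v^m=v_1^{m_1}\cdots v_d^{m_d}$, with $v^0=p$. If the projections $v^mz(v^m)^*$ are pairwise orthogonal, then $\dim_{\rm diag}(D\subset A)\ge d$.*

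*Proof.* Suppose the dimension is at most $d-1$. Choose $x\in X$ with $z(x)=1$, and let $x_m$ be its image under the partial homeomorphism given by $v^m$. The points $x_m$ are distinct.

Let $K$ be the union of the compact supports of $v^k(v^l)^*$, for $k,l\in\{0,1\}^d$. Then $(x_m,x_{m'})\in K$ whenever $\|m-m'\|_\infty\le1$.

Apply Lemma 3.1 with $d$ colours and $(1-\varepsilon)/d>4\varepsilon$. By (a), we can colour each $m$ by some $c$ with $f_c(x_m)>4\varepsilon$. By (b), a path of colour $c$ stays in one orbit of $R_c$. By (F3), these orbits have unbounded size, which is a contradiction. ∎

## 4. Building blocks

The algebras in this section are formed from graph algebras and matrix algebras by finite tensor products and direct sums. Each such algebra $B$ has a standard Hausdorff étale groupoid model with totally disconnected unit space.

Let $D(B)$ be the algebra of functions on the unit space. Let $S(B)$ be the countable set of indicator functions of compact open bisections. It spans a dense subalgebra. It is closed under products, adjoints, and orthogonal sums (sums $v+w$ with $v^*w=vw^*=0$). Its projections are exactly the projections of $D(B)$.

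Call a \*-homomorphism $\theta:B\to B'$ *spatial* if $\theta(S(B))\subset S(B')$. Elements of $S(B\otimes B')$ are orthogonal sums of tensors $v\otimes v'$ with $v\in S(B)$ and $v'\in S(B')$. So tensor products of spatial maps are spatial. Elements of $S(C^*(E))$ are orthogonal sums of monomials $s_\mu s_\nu^*$. So a homomorphism on $C^*(E)$ is spatial once it maps the generators into $S(B')$.

**Lemma 4.1.** *Let $B$ and $B'$ be the algebras of good graphs.*

*(a) For each $n$ there is a spatial map $M_n\otimes B\to B$ inducing the standard identification in $K$-theory.*

*(b) Every element of $K_0(B)$ is the class of a nonzero projection in $D(B)$, which can be chosen orthogonal to any given projection of $D(B)$. Two nonzero projections of $D(B)$ with the same class are $v^*v$ and $vv^*$ for some $v\in S(B)$.*

*(c) Every homomorphism $\kappa:K_0(B)\to K_0(B')$ is induced by a nonzero spatial map.*

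*Proof.* Write $B=C^*(E)$.

(a) Choose distinct vertices $w(v,i)$ for $v\in E^0$ and $i\in\mathbb N$. Choose paths $\mu(v,i)$ with source $v$ and range $w(v,i)$. The sums $V_i=\sum_vs_{\mu(v,i)}$ converge strictly to isometries in $M(B)$ with orthogonal ranges, and $V_iS(B)\subset S(B)$. Use the map $e_{ij}\otimes b\mapsto V_ibV_j^*$.

(b) For projections in $D(B)$, write $p\sim q$ if they are equivalent through an element of $S(B)$. Given $p$ and $q$, the projection $V_ipV_i^*\sim p$ is orthogonal to $q$ for large $i$. So the $\sim$-classes form a monoid $M$ under orthogonal sum.

This monoid is generated by the classes $[p_v]$, which satisfy the relations in (F5). Hence there is a surjection $V(B)\to M$ whose composition with the natural map $M\to V(B)$ is the identity. So $M\cong V(B)$. By (F4), the nonzero elements of $V(B)$ correspond bijectively to $K_0(B)$.

(c) By (b), there are pairwise orthogonal nonzero projections $q_e\in D(B')$, $e\in E^1$, with $[q_e]=\kappa[p_{s(e)}]$. Put $P_v=\sum_{r(e)=v}q_e$. Then $[P_v]=\kappa[p_v]$. By (b) again, there are $T_e\in S(B')$ with $T_e^*T_e=P_{s(e)}$ and $T_eT_e^*=q_e$. This Cuntz–Krieger family defines the required map. ∎

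To handle $K_1$ we use one explicit graph. Its vertices are $a_n,b_n,c_n$ for $n\ge1$. Each vertex $v$ receives one loop, and one edge from each vertex occurring in $\partial v$, where
$$\partial a_1=\partial b_1=c_1,\qquad\partial a_{n+1}=a_n,\qquad\partial b_{n+1}=b_n,\qquad\partial c_n=a_n+b_n+c_{n+1}.$$
The graph is good, and $\partial$ is the map of (F5). It is surjective, and comparing coefficients gives $\ker\partial=\mathbb Z(a_1-b_1)$. So its algebra $P$ has $K_*(P)=(0,\mathbb Z)$. The graph automorphism $a_n\leftrightarrow b_n$ gives a spatial automorphism of $P$ inducing $-\mathrm{id}$.

Fix a finite $d\ge1$ and put $Q=Q_{\mathbb Z}$. A *block* is one of the algebras
$$Q_\Gamma\otimes Q^{\otimes(d-1)},\qquad P\ \ (\text{if }d=1),\qquad Q_\Gamma\otimes P\otimes Q^{\otimes(d-2)}\ \ (\text{if }d\ge2).$$
Each is a nonunital UCT Kirchberg algebra with $d$ tensor factors. By the Künneth theorem, their $K$-theories are $(\Gamma,0)$, $(0,\mathbb Z)$ and $(0,\Gamma)$.

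Let $B_i$ and $B'_j$ be finitely many blocks. Call a homomorphism $\bigoplus_iK_*(B_i)\to\bigoplus_jK_*(B_j')$ *scalar* if each nonzero matrix entry has $B_i=B_j'$ and is an integer multiple of the identity.

**Lemma 4.2.** *For any $n_i\ge1$, every scalar homomorphism is induced by a spatial map $\bigoplus_iM_{n_i}\otimes B_i\to\bigoplus_jB_j'$ whose components are all nonzero.*

*Proof.* Applied to the first tensor factor, Lemma 4.1(a) holds for blocks. This lets us remove matrix factors. It also lets us add spatial maps, by forming their diagonal sum. So it suffices to realise $0:K_*(B)\to K_*(B')$ and $-\mathrm{id}:K_*(B)\to K_*(B)$ by nonzero spatial maps between blocks.

For $0$, use Lemma 4.1(c) in each factor to obtain injective spatial maps $B\to Q_{\{0\}}^{\otimes d}\to B'$. The middle algebra has zero $K$-theory.

For $-\mathrm{id}$, the first factor of $B$ has a nonzero spatial endomorphism inducing $-\mathrm{id}$. For $Q_\Gamma$ this is Lemma 4.1(c), and for $P$ it is the automorphism above. Tensor it with the identity. The other factors have free $K$-theory, so naturality of the Künneth isomorphism gives the result. ∎

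In a block $B$, write $s_\mu=s_{\mu_1}\otimes\dots\otimes s_{\mu_d}$ for a tuple of paths $\mu$, and $|\mu|\in\mathbb N^d$ for its tuple of lengths. The monomial $s_\mu s_\nu^*$ has degree $|\mu|-|\nu|$ for the gauge action $\gamma$ of $\mathbb T^d$.

Index the matrix units of $M_{N^d}$ by $(\mathbb Z/N)^d$, and define $\delta_N:B\to M_{N^d}\otimes B$ by
$$\delta_N(b)=\sum_ge_{g+m,g}\otimes b\qquad\text{for $b$ of degree $m$.}$$
In the Fourier basis this is $\bigoplus_z\gamma_z$, where $z$ runs over the $d$-tuples of $N$th roots of unity. So $\delta_N$ is an injective \*-homomorphism. It induces multiplication by $N^d$ in $K$-theory, because $\mathbb T^d$ is connected. The formula shows that it is spatial.

**Lemma 4.3.** *Let $B$ be a block, let $\mathcal F\subset S(B)$ be finite, and let $\varepsilon>0$. For all sufficiently large $N$ there are positive contractions $h_0,\dots,h_d\in D(M_{N^d}\otimes B)$, and finite-dimensional subalgebras $F_0,\dots,F_d$ with matrix units in $S(M_{N^d}\otimes B)$, such that*
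$$h_c\delta_N(b)h_c\in F_c,\qquad\Big\|\delta_N(b)-\sum_ch_c\delta_N(b)h_c\Big\|<\varepsilon\qquad(b\in\mathcal F).$$

*Proof.* We may assume that $\mathcal F$ consists of monomials. Let $q\in D(B)$ be a projection acting as a unit on them.

For $0\le c\le d$, let $I_c=\big(\frac c{d+1},1+\frac c{d+1}\big)^d$. These open cubes embed in $\mathbb R^d/\mathbb Z^d$. They cover it, since each of the $d$ coordinates of a point excludes at most one $c$. Choose continuous functions $k_c:\mathbb R^d/\mathbb Z^d\to[0,1]$, compactly supported in the image of $I_c$, with $\sum_ck_c^2=1$. Put
$$h_c=\sum_gk_c(g/N)\,e_{gg}\otimes q .$$
For $b\in\mathcal F$ of degree $m$,
$$h_c\delta_N(b)h_c=\sum_gk_c\big(\tfrac{g+m}N\big)\,k_c\big(\tfrac gN\big)\,e_{g+m,g}\otimes b .$$
The norm estimate for large $N$ follows from uniform continuity of the $k_c$.

Fix $c$, and let $\Omega=\{g:k_c(g/N)\ne0\}$. For $g\in\Omega$, let $\ell(g)\in\mathbb N^d$ be its unique representative in $NI_c$. The support of $k_c$ stays away from the boundary of $I_c$. So for large $N$ we have $\ell(g+m)=\ell(g)+m$ whenever $g,g+m\in\Omega$ and $m$ is a degree occurring in $\mathcal F$.

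Thus each $h_c\delta_N(b)h_c$ is a linear combination of elements $e_{gg'}\otimes s_\mu s_\nu^*$ with $g,g'\in\Omega$ and $|\mu|-|\nu|=\ell(g)-\ell(g')$. Choose $L\in\mathbb N^d$ dominating all the $|\mu|$ that occur. By the Cuntz–Krieger relations,
$$s_\mu s_\nu^*=\sum_\lambda s_{\mu\lambda}s_{\nu\lambda}^*,$$
a finite sum over $\lambda$ with $|\lambda|=L+\ell(g)-|\mu|$. So we may assume $|\mu|=L+\ell(g)$ and $|\nu|=L+\ell(g')$.

Let $T$ be the finite set of pairs $(g,\mu)$ and $(g',\nu)$ that now occur. Within $T$, the first entry determines the length of the second. Paths of equal length satisfy $s_\mu^*s_\nu=\delta_{\mu\nu}p_{s(\mu)}$. Therefore the elements
$$e_{gg'}\otimes s_\mu s_\nu^*\qquad\big((g,\mu),(g',\nu)\in T,\ s(\mu)=s(\nu)\big)$$
form a system of matrix units. Let $F_c$ be their span. ∎

## 5. Proof of Theorem A(i)

Write $\Gamma_i=K_i(A)$. Until Step 6, assume $d(A)\le d<\infty$.

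**Step 1: the inductive limit.** If $d\ge2$, put
$$B_n=\big(Q_{\Gamma_0}\otimes Q^{\otimes(d-1)}\big)\oplus\big(Q_{\Gamma_1}\otimes P\otimes Q^{\otimes(d-2)}\big),\qquad\kappa_n=\mathrm{id}.$$
If $d=1$, then $\Gamma_1$ is torsion-free, so it is an increasing union of subgroups $\mathbb Z^{r_n}$. Put $B_n=Q_{\Gamma_0}\oplus P^{\oplus r_n}$, and let $\kappa_n$ be the identity on $K_0$ and the inclusion on $K_1$. In both cases the maps $\kappa_n:K_*(B_n)\to K_*(B_{n+1})$ are scalar, with limit $(\Gamma_0,\Gamma_1)$.

Enumerate each $S(B_n)$. We define spatial maps $\theta_n:B_n\to B_{n+1}$ recursively. Let $\mathcal F_n\subset S(B_n)$ consist of the images of the first $n$ elements of each $S(B_k)$, $k\le n$. Choose $N$ so that Lemma 4.3 applies, for both $N$ and $N+1$, to the components of $\mathcal F_n$ in every summand, with tolerance $1/n$.

Choose integers $a,b$ with $aN^d+b(N+1)^d=1$. By Lemma 4.2 there is a spatial map
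$$\rho_n:(M_{N^d}\otimes B_n)\oplus(M_{(N+1)^d}\otimes B_n)\to B_{n+1}$$
that induces $(a\kappa_n,b\kappa_n)$ and has all components nonzero. Put $\theta_n=\rho_n\circ(\delta_N,\delta_{N+1})$. Then $\theta_n$ induces $\kappa_n$, and all its components are injective.

Define
$$B_\infty=\varinjlim(B_n,\theta_n),\qquad S=\bigcup_nS(B_n),\qquad D=\overline{\bigcup_nD(B_n)}.$$
A nonzero ideal of $B_\infty$ contains a summand of some $B_n$, and hence contains every later $B_m$. So $B_\infty$ is simple. It is also nonunital, nuclear, purely infinite and in the UCT class, since these properties pass to such limits. Its $K$-theory is $(\Gamma_0,\Gamma_1)$.

The inclusion $D\subset B_\infty$ is a pair, and $D$ is generated by the projections in $S$. The set $S$ is a \*-semigroup of normalisers with dense span. Taking direct sums of the data from Lemma 4.3 and applying $\rho_n$ gives:

> $(*)$ For every finite $\mathcal F\subset S$ and $\varepsilon>0$ there are positive contractions $h_0,\dots,h_d\in D$, and finite-dimensional subalgebras $F_0,\dots,F_d$ with matrix units in $S$, such that $h_cah_c\in F_c$ and $\|a-\sum_ch_cah_c\|<\varepsilon$ for all $a\in\mathcal F$.

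**Step 2: corners.** For any nonzero projection $p\in S$, property $(*)$ also holds for $(pB_\infty p,\,pD,\,pSp)$.

To see this, let $\mathcal F\subset pSp$, and consider a matrix summand of $F_c$ with matrix units $e_{ij}$. Let $q_t$ be the minimal projections of the finite-dimensional abelian algebra generated by $e_{11}$ and the $e_{1i}pe_{i1}$. Over all summands, the elements $e_{i1}q_te_{1j}\in S$ are matrix units for an algebra $F_c'\supset F_c$. Each diagonal matrix unit of $F_c'$ lies under $p$ or is orthogonal to $p$. So $ph_c$ and $pF_c'p$ have the required properties.

By Lemma 4.1(b), choose a nonzero projection $p=p_1\otimes\dots\otimes p_d\in S$ in the first summand of $B_1$. If $A$ is unital, choose it with $[p_1]=[1_A]\in\Gamma_0$ and $[p_i]=1\in\mathbb Z$ for $i>1$.

By classification, $A\cong B_\infty$ if $A$ is nonunital, and $A\cong pB_\infty p$ if $A$ is unital. In the unital case, replace $D$ and $S$ by $pD$ and $pSp$. We now have a pair $D\subset A$ satisfying $(*)$.

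**Step 3: the upper bound.** Take $h_c$ and $F_c$ from $(*)$. For each matrix summand of $F_c$, choose a state $\tau$ on $A$ with $\tau(e_{11})=1$, and consider the map
$$a\mapsto\sum_{i,j}\tau(e_{1i}ae_{j1})\,e_{ij}.$$
The direct sum of these maps is a conditional expectation $\Phi_c:A\to F_c$. It maps $D$ into the diagonal of $F_c$, because $e_{ii}De_{jj}=0$ for $i\ne j$.

Put
$$F=\bigoplus_cF_c,\qquad\psi(a)=\big(\Phi_c(h_cah_c)\big)_c,\qquad\varphi\big((x_c)_c\big)=\sum_cx_c .$$
Conditions (1), (3), (4) and (5) hold, and (2) holds on the given finite subset of $S$. Since $\|\varphi\psi\|\le d+1$ and $S$ has dense span, $\dim_{\rm diag}(D\subset A)\le d$.

By (F1), $D$ is a diagonal. Its spectrum $X$ is totally disconnected, since $D$ is generated by projections. It has no isolated points, since a minimal projection of a masa is minimal in $A$. So $X$ is the Cantor set if $A$ is unital.

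**Step 4: the lower bound.** In the $i$th tensor factor, choose a nonzero diagonal projection $p_i'\perp p_i$ of class $0$. Lemma 4.1(b) gives an element $w_i$ of that factor's set $S$ with $w_i^*w_i=p_i+p_i'$ and $w_iw_i^*=p_i$. Then $u_i=w_ip_i$ is a proper isometry in the corner cut by $p_i$. Put
$$v_i=p_1\otimes\dots\otimes u_i\otimes\dots\otimes p_d,\qquad z=\bigotimes_i(p_i-u_iu_i^*).$$
Their images in $A$ satisfy the hypotheses of Lemma 3.2. Hence $\dim_{\rm diag}(D\subset A)=d$.

**Step 5: the twist is trivial.** Let $(G,\Sigma)$ be as in (F1). We first show that $u(x)\in\{0,1\}$ for $u\in S$ and $x\in X$.

For large $n$, the point $x$ determines a character of $D(B_n)$. Composing it with the canonical expectation gives a state on $B_n$ with values in $\{0,1\}$ on $S(B_n)$. Extend these states to $B_\infty$ and take a weak\* cluster point. Its restriction to $A$ extends the character $x$ of $D$, so by uniqueness it is $a\mapsto a(x)$. It takes values in $\{0,1\}$ on $S$, as claimed.

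Each element of $S$ is a section of modulus one on a compact open bisection. These bisections cover $G$, because $S$ has dense span. If $v,w\in S$ are both nonzero at $(y,x)$, then $(w^*v)(x)$ has modulus one, so it equals $1$. Hence $v(y,x)=w(y,x)$.

So the elements of $S$ glue to a continuous section of modulus one on $G$. It is multiplicative, because $S$ is closed under products. Therefore $\Sigma$ is trivial and $A\cong C^*_r(G)$.

**Step 6: $d=\infty$.** Take the model $G$ of $A$ with $d=2$, and the model $G'$ of $\mathcal O_\infty$ with $d=1$. Form the product of $G$ with the restricted product of countably many copies of $G'$, whose arrows are units in all but finitely many coordinates. This groupoid is principal, and its unit space is totally disconnected with no isolated points. Its algebra is $A\otimes\mathcal O_\infty^{\otimes\infty}\cong A$.

By Step 4, each copy of $\mathcal O_\infty$ contains a proper isometry that normalises its diagonal. So Lemma 3.2 applies for every finite $d$, and the diagonal dimension is infinite. ∎

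## 6. Proof of Theorem A(iii)

We include a proof of the following well-known fact.

**Lemma 6.1.** *In a unital purely infinite simple C\*-algebra, any two positive elements with spectrum $[0,1]$ are approximately unitarily equivalent.*

*Proof.* By real rank zero, such an element is within $1/m$ of $\sum_{j=0}^m\frac jme_j$, for some nonzero orthogonal projections $e_j$ with sum $1$. For $1\le j\le m$, choose a proper subprojection $r_j$ of $e_j$ with $[r_j]=\sum_{i\ge j}[e_i]$. Put $r_0=r_{m+1}=0$.

Replacing $e_j$ by $e_j-r_j+r_{j+1}$ moves the sum by at most $1/m$. The new projections are nonzero and have classes $[1],0,\dots,0$. By (F4), any two such partitions of unity are unitarily conjugate. ∎

Let $D\subset A$ be as constructed in Section 5 with $d$ finite, and fix $\mathcal F$ and $\varepsilon$. Compressing by a large projection of $S$ and using Step 2, we may assume that $A$ is unital.

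Apply $(*)$ along a sequence exhausting $S$, with tolerances tending to $0$. This gives positive contractions $h_c\in D_\omega$ such that, for all $a\in A$,
$$\sum_ch_cah_c=a,\qquad h_cah_c\in\prod\nolimits_\omega F_{c,n}.$$
Expanding and using the first identity gives $\sum_c[h_c,a]^*[h_c,a]=0$. So each $h_c$ commutes with $A$.

Choose $c$ with $h_c\ne0$, and put $k_0=h_c^2/\|h_c\|^2$ and $F_n^{(0)}=F_{c,n}$. Then $f(k_0)A\subset\prod_\omega F_n^{(0)}$ for every continuous $f$ with $f(0)=0$.

The spectrum of $k_0$ is $[0,1]$. Otherwise some such $f(k_0)$ would be a nonzero projection, and $a\mapsto f(k_0)a$ would embed $A$ in a finite algebra.

By (F4), Lemma 6.1 and a diagonal sequence argument, $k_1=1-k_0$ equals $uk_0u^*$ for a unitary $u\in A_\omega\cap A'$. Lift $u$ to unitaries $u_n$, and put $F_n^{(1)}=u_nF_n^{(0)}u_n^*$. Then $k_1^{1/2}A\subset\prod_\omega F_n^{(1)}$.

*First colour.* Let $g_n\in D$ be positive contractions representing $k_0^{1/2}$, and let $\Phi_n:A\to F_n^{(0)}$ be as in Step 3. Put $\psi_n^{(0)}(a)=\Phi_n(g_nag_n)$. This maps $D$ into the diagonal, and $(\psi_n^{(0)}(a))_n$ represents $k_0a$.

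*Second colour.* Normalising a map $\varphi\psi$ from Step 3 gives a completely positive contraction $\Theta:A\to A$ with $\|\Theta(a)-a\|<\varepsilon$ on $\mathcal F$. Moreover $\Theta(D)$ lies in the span of finitely many orthogonal projections $q_j\in D$ with sum $1$.

Lift the orthogonal positive contractions $k_1^{1/2}q_j$ to orthogonal positive contractions $x_{j,n}\in F_n^{(1)}$. The elements $y_n=\sum_jq_jx_{j,n}$ are contractions, and $(y_n)_n$ represents $k_1^{1/2}$. Let $E_n:A\to F_n^{(1)}$ be a conditional expectation, and put
$$\psi_n^{(1)}(a)=E_n\big(y_n^*\Theta(a)y_n\big).$$
The positive elements $E_n(y_n^*q_jy_n)=x_{j,n}E_n(q_j)x_{j,n}$ are pairwise orthogonal. So $\psi_n^{(1)}(D)$ lies in a masa of $F_n^{(1)}$. Also $(\psi_n^{(1)}(a))_n$ represents $k_1\Theta(a)$.

Finally, $\|k_0a+k_1\Theta(a)-a\|<\varepsilon$ for $a\in\mathcal F$. So for suitable $n$, the map $(\psi_n^{(0)},\psi_n^{(1)})$ and the inclusions of $F_n^{(0)}$ and $F_n^{(1)}$ satisfy (1)–(4). The matrix units of $F_n^{(0)}$ lie in $S$, which gives (5) for that colour. ∎

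**Remark.** Theorem 5.6 of the arXiv version of [RSS] describes two-coloured approximations for $2$-graphs that are built from normalisers. This may seem to conflict with Theorem A(ii). However, the proof there uses the weight $\frac12(\kappa_{n_1}+\kappa_{n_2})$ even when an index leaves the box in one coordinate. At such an index the map has coefficient $0$, while the weight can be close to $\frac12$, so that estimate appears to fail. We do not use it. The main theorem of [RSS] stands, by [BBSTWW] or by Theorem A(iii).
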